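\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qfor}{\quad\text{for }}
\newcommand{\osc}{\operatorname{osc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The minimum modulus in quasiregular dynamics]{The iterated minimum modulus and\\ a conjecture of Bergweiler, Fletcher and Nicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Fletcher and Nicks conjectured that the Julia set of a quasiregular map of transcendental type is the boundary of its fast escaping set, and proved this for maps that do not grow too slowly. We show that a growth condition is needed in every dimension, and we find the sharp one. For $K$-quasiregular maps of the plane it is the divergence of $\sum K^{-n}\log\log M^n(R)$, where $M$ is the maximum modulus. In higher dimensions the conjecture holds when the lower logarithmic order exceeds the inner dilatation, and this bound is best possible for all large dilatations. The planar proof is a metric version of a method introduced by Osborne, Rippon and Stallard in their study of the iterated minimum modulus.
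\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d\ge2$ and let $f:\R^d\to\R^d$ be a quasiregular map of \emph{transcendental type}, that is, one with an essential singularity at $\infty$. We write $f^n$ for its iterates and $K_I(f)$, $K_O(f)$ for its inner and outer dilatations; see \cite{Ri} for background. In the plane the two dilatations agree, and $f$ is \emph{$K$-quasiregular} if they are at most $K$.

The \emph{Julia set} $J(f)$ consists of the points $x$ such that, for every neighbourhood $V$ of $x$, the complement of $\bigcup_{n\ge1}f^n(V)$ has conformal capacity zero. This set is closed, infinite and completely invariant \cite{BN}. The components of its complement are the \emph{quasi-Fatou components} of $f$, and such a component is \emph{hollow} if it has a bounded complementary component.

Put $M(r)=\max_{|x|=r}|f(x)|$ and $m(r)=\min_{|x|=r}|f(x)|$, and denote the iterates of these functions by $M^n$ and $m^n$. We always take $R>e$ so large that $M(r)>r$ for $r\ge R$. The \emph{fast escaping set}
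\[
A(f)=\{x:\text{there exists }\ell\in\N\text{ such that }|f^{n+\ell}(x)|\ge M^n(R),\text{ for }n\in\N\}
\]
does not depend on the choice of $R$; see \cite{BDF}.

For a transcendental entire function we have
\begin{equation}\label{conj}
J(f)=\partial A(f),
\end{equation}
by a result of Bergweiler and Hinkkanen \cite{BH}. Bergweiler, Fletcher and Nicks \cite{BFN} conjectured that \eqref{conj} holds for every quasiregular map of transcendental type. They showed that $J(f)\subset\partial A(f)$ in all cases, and that \eqref{conj} holds if the \emph{lower logarithmic order}
\[
\mu(f)=\liminf_{r\to\infty}\frac{\log\log M(r)}{\log\log r}
\]
is infinite. Nicks and Sixsmith \cite{NS} then proved that \eqref{conj} can fail only if $f$ has an unbounded hollow quasi-Fatou component. Entire functions have no such components, by a theorem of Baker \cite{B75}. Both the conjecture and the boundedness of hollow components are listed as open in the recent paper \cite{BuFN}.

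In this paper we determine how much growth the conjecture requires. In the plane the answer is given by a series.

\begin{theorem}\label{plane}
Let $K>1$ and let $f:\C\to\C$ be a $K$-quasiregular map of transcendental type. If
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac{\log\log M^n(R)}{K^n}=\infty,
\end{equation}
then $J(f)=\partial A(f)$ and every hollow quasi-Fatou component of $f$ is bounded.
\end{theorem}

Changing $R$ shifts the sequence $(M^n(R))$ by a bounded number of places at most, so it does not affect \eqref{series}. The same is true of the slightly stronger condition that we need in higher dimensions.

\begin{theorem}\label{space}
Let $K>1$ and let $f:\R^d\to\R^d$ be a quasiregular map of transcendental type with $K_I(f)\le K$. If
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{\log\log M^n(R)}{K^n}=\infty,
\end{equation}
then $J(f)=\partial A(f)$ and every hollow quasi-Fatou component of $f$ is bounded.
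\end{theorem}

Our third theorem shows that the conjecture is false in every dimension, and that no weaker lower bound for $M^n(R)$ can replace \eqref{series}.

\begin{theorem}\label{sharp}
For each $d\ge2$ there is a constant $K_d\ge1$, with $K_2=1$, having the following property. Let $K>K_d$ and let $(\lambda_n)$ be a positive sequence such that $\sum K^{-n}\lambda_n<\infty$. Then there is a quasiregular map $f:\R^d\to\R^d$ of transcendental type, with $K_I(f)\le K$, such that
\begin{enumerate}[(a)]
\item for some $R$ we have
\[
m^n(R)=M^n(R)\quad\text{and}\quad\log\log M^n(R)\ge\lambda_n,\qfor n\in\N;
\]
\item $f$ has an unbounded hollow quasi-Fatou component that contains both an attracting fixed point and points of $A(f)$, so $J(f)\ne\partial A(f)$.
\end{enumerate}
\end{theorem}

Thus, for each $K>1$, the bound $\log\log M^n(R)\ge\lambda_n$ forces \eqref{conj} for all $K$-quasiregular maps of the plane of transcendental type \emph{if and only if} $\sum K^{-n}\lambda_n=\infty$. In terms of $\mu(f)$, the critical value in every dimension is the inner dilatation.

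\begin{corollary}\label{order}
Let $d\ge2$ and $K>1$, and consider quasiregular maps $f:\R^d\to\R^d$ of transcendental type with $K_I(f)\le K$.
\begin{enumerate}[(a)]
\item If $\mu(f)>K$, then \eqref{conj} holds.
\item If $d=2$ and, for some $c>0$, we have $\log M(r)\ge c(\log r)^K$ for all large $r$, then \eqref{conj} holds.
\item If $K>K_d$ and $1<p<K$, then there is such a map with $\mu(f)=p$ for which \eqref{conj} fails.
\end{enumerate}
\end{corollary}

Part (a) contains the theorem of Bergweiler, Fletcher and Nicks. Part (c) shows that their hypothesis $\mu(f)=\infty$ cannot be replaced by any finite bound independent of the dilatation.

Our starting point is the work of Osborne, Rippon and Stallard \cite{ORS} on the iterated minimum modulus of an entire function. They use covering properties of intervals to select a sequence of circles, each mapped outside the next \cite[Section~2]{ORS}. They then follow a continuum that crosses these circles, by repeatedly taking its image and cutting this back at a later circle \cite[Lemma~6.3]{ORS}. Their conclusions are topological. To prove Theorem~\ref{plane}, we use the minimum modulus to select circles that meet $J(f)$, we take the continua to be hyperbolic geodesics, and we keep account of the length lost at each cut. Since $f$ multiplies length by at most $K$, up to an additive constant, the losses weighted by $K^{-n}$ have a finite sum.

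For an entire function, the condition $m^n(R)=M^n(R)$ rules out unbounded Fatou components \cite[Theorem~1.3]{ORS}. Theorem~\ref{sharp} shows that this implication breaks down under an arbitrarily small amount of distortion.

Theorem~\ref{space} is a quantitative form of the approach through Harnack's inequality used in \cite{BFN}. For $d\ge3$ a narrow gap remains between this theorem and Theorem~\ref{sharp}, and we have not been able to close it.

\begin{question}
Can \eqref{limsup} be replaced by \eqref{series} in Theorem~\ref{space} when $d\ge3$?
\end{question}

Section~\ref{hollow} collects what we need about hollow components. We select the circles in Section~\ref{circles} and prove Theorem~\ref{plane} in Section~\ref{continua}. Theorems~\ref{space} and~\ref{sharp} are proved in Sections~\ref{higher} and~\ref{construction}, and Section~\ref{examples} treats particular rates of growth, including those in Corollary~\ref{order}.

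\section{Unbounded hollow components}\label{hollow}

Since $f$ is an open map, the function $M$ is continuous and strictly increasing, and $|f(x)|\le M(r)$ for $|x|\le r$. We also have (see \cite[Lemma~2.1]{NS})
\begin{equation}\label{trans}
\frac{\log M(r)}{\log r}\to\infty\quad\text{as }r\to\infty.
\end{equation}
In the next lemma, part (a) is from \cite{BDF}, part (b) is \cite[Theorem~1.1]{BFN}, and parts (c) and (d) are contained in \cite[Theorems~1.4 and~1.6]{NS}.

\begin{lemma}\label{known}
Let $f:\R^d\to\R^d$ be a quasiregular map of transcendental type.
\begin{enumerate}[(a)]
\item Every component of $A(f)$ is unbounded.
\item We have $J(f)\subset\partial A(f)$.
\item An unbounded hollow quasi-Fatou component of $f$ is completely invariant.
\item If $J(f)\ne\partial A(f)$, or $J(f)$ has an isolated point, then $f$ has an unbounded hollow quasi-Fatou component.
\end{enumerate}
\end{lemma}

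By part (d), to prove Theorems~\ref{plane} and~\ref{space} it is enough to rule out unbounded hollow components. We shall use the following property of such components.

\begin{lemma}\label{fastpoint}
Let $U$ be an unbounded hollow quasi-Fatou component of $f$. For every sufficiently large $R$ there exists $x\in U$ such that
\[
|f^n(x)|\ge M^n(R),\qfor n\ge0.
\]
\end{lemma}

\begin{proof}
A bounded component of the closed set $\R^d\setminus U$ lies in a bounded open set $V$ with $\partial V\subset U$. The set $V$ meets $\partial U\subset J(f)$, so it meets $A(f)$ by Lemma~\ref{known}(b). By Lemma~\ref{known}(a), there is a point $x'\in A(f)\cap\partial V$. A suitable iterate of $x'$ satisfies the required inequalities, and it lies in $U$ by Lemma~\ref{known}(c).
\end{proof}

\begin{remark*}
Under the hypotheses of Theorem~\ref{plane} or Theorem~\ref{space}, it also follows that $J(f)$ is perfect, by Lemma~\ref{known}(d). Moreover, $J(f)$ contains a non-degenerate continuum, since otherwise its complement would be connected, unbounded and hollow. Compare the lower bound for the dimension of $J(f)$ in \cite{BT}.
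\end{remark*}

\section{The minimum modulus and circles that meet the Julia set}\label{circles}

In this section and the next, $f:\C\to\C$ is a $K$-quasiregular map of transcendental type. Our aim here is to find a sequence of circles that meet $J(f)$ and whose radii almost form an orbit of $M$.

We write $\rho_V$ for the hyperbolic distance, of curvature $-1$, in a domain $V$. Part (a) of the following lemma is obtained from \cite[Theorem~11.2]{Vu} by lifting to universal covers, and part (b) is due to Hempel \cite{He}.

\begin{lemma}\label{hyp}
\begin{enumerate}[(a)]
\item If $h:V\to W$ is a $K$-quasiregular map between hyperbolic plane domains, then
\[
\rho_W(h(z),h(z'))\le K(\rho_V(z,z')+\log4),\qfor z,z'\in V.
\]
\item The hyperbolic density of $\C\setminus\{0,1\}$ at $z$ is at least $1/(|z|(|\log|z||+5))$.
\end{enumerate}
\end{lemma}

Fix $\zeta\in J(f)$. If $|z|,|j|\ge2|\zeta|+1$, then part (b) and an affine change of variable show that the hyperbolic density of $\C\setminus\{\zeta,j\}$ at $z$ is at least
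\begin{equation}\label{density}
\frac1{2|z|(|\log|z/j||+7)}.
\end{equation}
We also need a substitute for the convexity of $\log M(r)$ in $\log r$.

\begin{lemma}\label{growth}
There exist $\beta\ge2$ and $c_0>0$ such that, for all large $r$,
\[
\log M(\beta r)-\log M(r)\ge c_0\frac{\log M(r)}{\log r}.
\]
In particular, $M(\beta r)/M(r)\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Write $f=g\circ\phi$, where $g$ is a transcendental entire function and $\phi$ is a quasiconformal homeomorphism of $\C$ fixing $0$; see \cite[Chapters~3 and~5]{AIM} for this and for the properties of $\phi$ used below. Put $s=M(r,\phi)$. Since $\phi$ is quasisymmetric, there exists $\beta\ge2$, independent of $r$, such that $m(\beta r,\phi)\ge es$. Also $\log s=O(\log r)$. Thus $M(r)\le M(s,g)$ and $M(\beta r)\ge M(es,g)$. By Hadamard convexity, for large $r$,
\[
\log M(es,g)\ge\log M(s,g)+\frac{\log M(s,g)-\log M(1,g)}{\log s}\ge\Bigl(1+\frac{c_0}{\log r}\Bigr)\log M(s,g).
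\]
This gives the inequality, and the last statement follows from \eqref{trans}.
\end{proof}

The minimum modulus enters through the following covering property.

\begin{lemma}\label{cover}
If $r$ is sufficiently large and $J(f)$ meets the circle $\{|z|=M(r)\}$, then $J(f)$ meets the annulus $V=\{r/\beta^2<|z|<\beta^2r\}$.
\end{lemma}

\begin{proof}
Let $j\in J(f)$ have modulus $M(r)$ and suppose that $V\cap J(f)=\emptyset$. Then $f$ maps $V$ into $W=\C\setminus\{\zeta,j\}$. We claim that
\begin{equation}\label{minmax}
m(\beta r)>M(r).
\end{equation}
The $\rho_V$-diameter of the circle $\{|z|=\beta r\}$ does not depend on $r$. So, by Lemma~\ref{hyp}(a), the $\rho_W$-diameter of its image is bounded independently of $r$ and $j$. If \eqref{minmax} fails, then this image contains points of moduli $|j|$ and $M(\beta r)$. By \eqref{density}, the distance between these points is at least
\[
\frac12\log\frac{\log(M(\beta r)/M(r))+7}{7},
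\]
which tends to $\infty$ by Lemma~\ref{growth}. This proves \eqref{minmax} for large $r$.

Now let $V'=\{r/\beta<|z|<\beta r\}$. Since $M(r/\beta)<|j|<m(\beta r)$, the circle $\{|z|=|j|\}$ meets $f(V')$ but not $f(\partial V')$. As $f$ is open, the whole circle lies in $f(V')$. Hence $j\in f(V)$, which is a contradiction.
\end{proof}

We now pull radii back and pass to a limit, as in \cite[Section~2]{ORS}; a similar use of annuli is made in \cite{RS}.

\begin{lemma}\label{chain}
There is a sequence $(j_n)_{n\ge0}$ in $J(f)$ whose moduli $r_n=|j_n|$ satisfy
\begin{equation}\label{chaineq}
r_{n+1}\ge2r_n>0\quad\text{and}\quad M(r_n/\beta^2)\le r_{n+1}\le M(\beta^2r_n),\qfor n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Sigma=\{|j|:j\in J(f)\}$ is closed. It is unbounded by Picard's theorem, since $J(f)$ is infinite and completely invariant. Choose $r^*$ so that, for $r\ge r^*$, Lemma~\ref{cover} applies and $M(r)\ge2\beta^2r$.

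If $s\in\Sigma$ and $s\ge M(r^*)$, then $s=M(r)$ for some $r\ge r^*$, so Lemma~\ref{cover} gives $s'\in\Sigma$ with
\[
r^*/\beta^2\le s'\le s/2\quad\text{and}\quad M(s'/\beta^2)\le s\le M(\beta^2s').
\]
Repeating this step, we eventually reach the interval $[r^*/\beta^2,M(r^*)]$. Because $s\le M(\beta^2s')$, the number of steps tends to $\infty$ with the starting value $s$. So there are arbitrarily long finite sequences in $\Sigma$ that begin in this interval and satisfy \eqref{chaineq}. For each $n$, their $n$th terms form a bounded set, and a diagonal argument gives an infinite sequence.
\end{proof}

\section{Long continua in the plane: proof of Theorem~\ref{plane}}\label{continua}

Suppose that $f$ has an unbounded hollow quasi-Fatou component $U$. We show that the series in \eqref{series} converges. Recall that $f(U)\subset U$.

{\it Step 1: The circles.} Let $j_n$ and $r_n$ be as in Lemma~\ref{chain}, and put $a_n=r_n/\beta^3$. By deleting finitely many terms, we can assume that
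\begin{itemize}
\item $U$ contains a point $y_0$ with $|y_0|\le a_0$, and $a_0\ge2|\zeta|+3$;
\item for $r\ge a_0$, the inequality in Lemma~\ref{growth} holds, $M(r)>r$ and $M(\beta r)\ge\beta^3M(r)$.
\end{itemize}
Then \eqref{chaineq} gives
\begin{equation}\label{below}
r_{n+1}\ge M(\beta a_n)\ge\beta^3M(a_n),\quad\text{so}\quad a_{n+1}\ge M(a_n).
\end{equation}
It also gives $\beta^3r_{n+1}\le\beta^3M(\beta^2r_n)\le M(\beta^3r_n)$. Hence
\begin{equation}\label{between}
M^n(a_0)\le a_n\le r_n\le M^n(\beta^3r_0),\qfor n\ge0.
\end{equation}
By Lemma~\ref{fastpoint}, there is a point $x\in U$ whose iterates $x_n=f^n(x)$ satisfy $|x_n|\ge a_n$ for $n\ge0$.

{\it Step 2: Mapping and cutting.} We define points $y_n\in U$ with $|y_n|\le a_n$ inductively. Given $y_n$, we have
\[
|f(y_n)|\le M(a_n)\le a_{n+1}\le|x_{n+1}|,
\]
by \eqref{below}. Join $f(y_n)$ to $x_{n+1}$ by a shortest hyperbolic geodesic of $U$, and let $y_{n+1}$ be a point of modulus $a_{n+1}$ on it. Put
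\[
D_n=\rho_U(y_n,x_n)\quad\text{and}\quad\delta_n=\rho_U(f(y_n),y_{n+1}).
\]
By Lemma~\ref{hyp}(a),
\begin{equation}\label{budget}
D_{n+1}+\delta_n=\rho_U(f(y_n),f(x_n))\le K(D_n+\log4).
\end{equation}

{\it Step 3: The length lost at each cut.} The discarded piece of the geodesic meets both $\{|z|=M(a_n)\}$ and $\{|z|=a_{n+1}\}$, and $U\subset\C\setminus\{\zeta,j_{n+1}\}$. Therefore, by \eqref{density},
\[
\delta_n\ge\int_{M(a_n)}^{a_{n+1}}\frac{ds}{2s(\log(r_{n+1}/s)+7)}=\frac12\log\frac{\log(r_{n+1}/M(a_n))+7}{3\log\beta+7}.
\]
If $\log M(a_n)\le\frac12\log r_{n+1}$, then $\log(r_{n+1}/M(a_n))\ge\frac12\log r_{n+1}$. Otherwise, by \eqref{below} and Lemma~\ref{growth},
\[
\log\frac{r_{n+1}}{M(a_n)}\ge\log\frac{M(\beta a_n)}{M(a_n)}\ge c_0\frac{\log M(a_n)}{\log a_n}\ge\frac{c_0}2\,\frac{\log r_{n+1}}{\log r_n}.
\]
Put $\ell_n=\log\log r_n$. In both cases $\delta_n\ge\frac12(\ell_{n+1}-\ell_n)-O(1)$. So, by \eqref{budget}, there is a constant $C>0$ such that
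\[
\tfrac12(\ell_{n+1}-\ell_n)\le KD_n-D_{n+1}+C,\qfor n\ge0.
\]
Divide by $K^{n+1}$ and sum. Since every $D_n$ is non-negative, we obtain
\[
\frac12\sum_{n=0}^\infty\frac{\ell_{n+1}-\ell_n}{K^{n+1}}\le D_0+\frac C{K-1}.
\]
The terms on the left are positive, so we can interchange the order of summation to get
\[
\sum_{n=0}^\infty\frac{\ell_n}{K^n}=\frac K{K-1}\Bigl(\ell_0+\sum_{n=0}^\infty\frac{\ell_{n+1}-\ell_n}{K^{n+1}}\Bigr)<\infty.
\]
By \eqref{between}, the series in \eqref{series} converges. In view of Lemma~\ref{known}(d), this proves Theorem~\ref{plane}.\qed

\section{Higher dimensions: proof of Theorem~\ref{space}}\label{higher}

For $d\ge3$, two omitted values no longer control a quasiregular map. We use instead the set of positive capacity that is omitted near each quasi-Fatou point. A function is \emph{$d$-harmonic} if it is a continuous weak solution of $\operatorname{div}(|\nabla u|^{d-2}\nabla u)=0$. The comparison principle and the strong maximum principle for such functions can be found in \cite[Chapters~3 and~6]{HKM}.

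\begin{lemma}\label{green}
Let $E\subset\R^d$ be a compact set of positive capacity. There exists $C>1$ such that, for every sufficiently large $s$, there is a $d$-harmonic function $u$ on $B(0,s)\setminus E$ with
\[
C^{-1}\le\frac{u(y)}{1+\log^+|y|}\le C.
\]
\end{lemma}

\begin{proof}
Fix $r$ with $E\subset B(0,r)$. For $s\ge2r$, let $u_s$ be the $d$-harmonic function on $B(0,s)\setminus E$ with boundary values $0$ on $E$ and $1$ on $\partial B(0,s)$, in the Sobolev sense. Then $0\le u_s\le1$. Since $E$ has positive capacity, $u_{2r}$ is not constant in the component of its domain that contains $\partial B(0,r)$. Hence $\vartheta=\max_{|y|=r}u_{2r}(y)<1$.

Put $a=\max_{|y|=r}u_s(y)$. By comparison, $u_s\le a$ in $B(0,r)\setminus E$ and
\[
\frac{\log(|y|/r)}{\log(s/r)}\le u_s(y)\le a+\frac{\log(|y|/r)}{\log(s/r)},\qfor r\le|y|\le s.
\]
Comparing $u_s$ with a multiple of $u_{2r}$ in $B(0,2r)\setminus E$ now gives
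\[
a\le\vartheta\Bigl(a+\frac{\log2}{\log(s/r)}\Bigr).
\]
Thus $a\log(s/r)$ is bounded independently of $s$, and we can take $u=1+\log(s/r)\,u_s$.
\end{proof}

Put $L(y)=\log(1+\log^+|y|)$. The next lemma is Harnack's inequality, with the dependence on the dilatation made explicit.

\begin{lemma}\label{harnack}
Let $K_I(f)\le K$, and let $x$ and $y$ lie in the same quasi-Fatou component of $f$. Then
\[
|L(f^n(x))-L(f^n(y))|=O(K^n)\quad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
Every point $x_0\notin J(f)$ is the centre of a ball $B(x_0,4\delta)$ whose images under all the maps $f^n$, $n\in\N$, avoid a fixed compact set $E$ of positive capacity. By using a finite chain of balls, we can assume that $x,y\in B(x_0,\delta)$.

Let $h=f^n$. Take $u$ as in Lemma~\ref{green}, with $s$ so large that $h(B(x_0,4\delta))\subset B(0,s)$, and put $v=u\circ h$. Then $|\log v-L\circ h|\le\log C$, where $C$ does not depend on $n$.

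Let $\Theta$ be the transpose of the matrix $J_h^{1/d}(Dh)^{-1}$, where $J_h$ is the Jacobian determinant. Almost everywhere we have
\[
\|\Theta\|\le K_I(h)^{1/d}\quad\text{and}\quad\|\Theta^{-1}\|\le K_O(h)^{1/d}.
\]
By \cite[Theorem~14.39]{HKM}, the function $v$ is a continuous weak solution of the pulled-back equation. That is,
\[
\int|\Theta\nabla v|^{d-2}\,\Theta\nabla v\cdot\Theta\nabla\varphi=0
\]
for all $\varphi\in W^{1,d}$ with compact support in $B(x_0,4\delta)$. In particular, $v$ satisfies the maximum and minimum principles.

Take $\varphi=\chi^dv^{1-d}$, where $\chi\ge0$ is a fixed smooth function supported in $B(x_0,3\delta)$ and equal to $1$ on $B(x_0,2\delta)$. This gives
\[
(d-1)\int\chi^d|\Theta\nabla\log v|^d\le d\int\chi^{d-1}|\Theta\nabla\log v|^{d-1}|\Theta\nabla\chi|.
\]
By H\"older's inequality, $\|\chi\,\Theta\nabla\log v\|_d\le2\|\Theta\nabla\chi\|_d$. Since $K_O(h)\le K_I(h)^{d-1}$ and $K_I(h)\le K^n$, we deduce that
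\begin{equation}\label{energy}
\|\nabla\log v\|_{L^d(B(x_0,2\delta))}\le2\bigl(K_O(h)K_I(h)\bigr)^{1/d}\|\nabla\chi\|_d\le2K^n\|\nabla\chi\|_d.
\end{equation}
For almost every $t\in(\delta,2\delta)$, the maximum and minimum principles and Sobolev's inequality on the sphere $S_t=\partial B(x_0,t)$ give
\[
\bigl(\osc_{B(x_0,\delta)}\log v\bigr)^d\le\bigl(\osc_{S_t}\log v\bigr)^d\le C_d\,t\int_{S_t}|\nabla\log v|^d.
\]
Integrating with respect to $dt/t$ and using \eqref{energy}, we obtain $\osc_{B(x_0,\delta)}\log v=O(K^n)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
Suppose that $U$ is an unbounded hollow quasi-Fatou component. Take $y\in U$ and a large $R\ge|y|$, so $|f^n(y)|\le M^n(R)$. By Lemma~\ref{fastpoint}, there exists $x\in U$ with $|f^n(x)|\ge M^{n+1}(R)$ for all $n$. Put $L_n=\log(1+\log M^n(R))$. Lemma~\ref{harnack} gives $L_{n+1}-L_n=O(K^n)$, and hence $L_n=O(K^n)$. This contradicts \eqref{limsup}, and the result follows from Lemma~\ref{known}(d).
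\end{proof}

\section{Maps with $m^n(R)=M^n(R)$: proof of Theorem~\ref{sharp}}\label{construction}

We begin with a map that agrees with power maps of increasing degree in a sequence of wide rings, each mapped into the next. This scheme goes back to Baker \cite{B63}, and quasiregular versions appear in \cite{NS} and \cite{BuFN}. We then use the available distortion to open a narrow passage from each ring to the next. The convergence of $\sum K^{-n}\lambda_n$ is what keeps the passages open.

Write points of $\R^d$ as $w=(u,t)\in\R^{d-1}\times\R$, and let $e_d=(0,1)$. For $d\ge3$, choose a bi-Lipschitz map $h$ of $[-1,1]^{d-1}$ onto the upper unit hemisphere, with $h(u)=(u,\sqrt{1-|u|^2})$ near $0$. Extending $h$ by reflection gives a quasiregular \emph{Zorich map}
\[
Z(u,t)=e^th(u).
\]
For odd $N$, the equation $P_N(Z(w))=Z(Nw)$, together with $P_N(0)=0$, defines a quasiregular \emph{power map} $P_N$ whose dilatation is bounded independently of $N$; see \cite{Ma} and \cite[Sections~6.5 and~21.4]{IM}. For $d=2$ we identify the plane with $\C$ and take $Z(u,t)=e^{t-iu}$ and $P_N(z)=z^N$. In all cases, $|Z(u,t)|=e^t$ and $Z$ is injective on $\{|u|<1\}$. Let $\Gamma$ be the ray $\{Z(0,t):t\in\R\}$.

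Interpolations between power maps were constructed in \cite{DS} and, for $P_N$ and $P_{3N}$ in $\R^3$, in \cite{BuFN}. We obtain all those that we need by composing $P_N$ with one fixed map.

\begin{lemma}\label{interp}
There exist $T\ge1$ and a quasiregular map $G:\R^d\to\R^d$, with no zeros on $\Gamma$, such that
\[
G(x)=x\quad\text{for }|x|\le e^{-T},\qquad G(x)=P_3(x)\quad\text{for }|x|\ge e^T.
\]
If $d=2$, then $G$ can be taken to be $K$-quasiregular, for any given $K>1$.
\end{lemma}

\begin{proof}
Let $d\ge3$, and let $\sigma$ be a compactly supported diffeomorphism of $\R^d$ with $\sigma(0)=e_d$. Then $P_3\circ\sigma$ is an orientation-preserving smooth embedding of a small closed ball about $0$. By the disc theorem \cite[Chapter~8, Theorem~3.1]{Hi}, there is a compactly supported diffeomorphism $\tau$ such that $\tau\circ P_3\circ\sigma$ is the identity near $0$. This quasiregular map equals $P_3$ near $\infty$ and has finitely many zeros. We move these off $\Gamma$ by precomposing with a diffeomorphism that is the identity near $0$ and near $\infty$.

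For $d=2$, let $\omega:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. For large $a$, put
\[
G(z)=\omega(|z|/a)\,z+\bigl(1-\omega(2a|z|)\bigr)z^3.
\]
This map is positive on $\Gamma$, and it is holomorphic outside two annuli. For $a\le|z|\le2a$ we have $G_z=3z^2+O(1)$ and $G_{\bar z}=O(1)$. For $1/(2a)\le|z|\le1/a$ we have $G_z=1+O(a^{-2})$ and $G_{\bar z}=O(a^{-2})$. So the dilatation of $G$ tends to $1$ as $a\to\infty$.
\end{proof}

By continuity and the maximum principle, there exist $\theta\in(0,1/(8T))$ and $b>0$ such that
\begin{equation}\label{Gbounds}
e^{-b}\le|G(Z(u,t))|\le e^{3T},\qfor|u|\le3T\theta,\ |t|\le T.
\end{equation}
Put $c=b+6T$.

We also fix a correction to the chart $Z$, which is needed only to obtain the exact bound on the dilatation. For $d\ge3$, the map $Z$ is smooth near $0$ and its derivative at $0$ is the identity. Using a cut-off function, we obtain $\eta\in(0,\frac12)$ and a diffeomorphism $\xi$ of $\R^d$, equal to the identity outside $\{|\log|x||<\frac12\}$, such that
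\begin{equation}\label{xi}
\xi(Z(w))=e_d+w,\qfor|w|\le\eta.
\end{equation}
For $d=2$, we take $\eta=\frac13$ and let $\xi$ be the identity.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $k\ge0$, put $\nu_k=\sum_{i=1}^k\lceil\lambda_i\rceil$ and $N_k=3^{\nu_k}$. Then $N_0=1$, the sequence $(\nu_k)$ is strictly increasing, and
\begin{equation}\label{summable}
\sum_{k=1}^\infty K^{-k}\log N_k<\infty.
\end{equation}

{\it Step 1: The unperturbed map.} We define increasing sequences $(t_k)$ and $(s_j)$, and a continuous piecewise linear function $\Phi$, by
\[
t_1=2c,\qquad t_{k+1}=\Phi(t_k),\qquad s_j=t_k-6T3^{-j}\quad\text{for }\nu_{k-1}<j\le\nu_k,
\]
where $\Phi(t)=t+c$ for $t\le s_1$ and $\Phi$ has slope $3^j$ on $[s_j,s_{j+1}]$. This is a valid recursion. Indeed, $t_k$ determines $s_j$ for $j\le\nu_k$, and then $t_{k+1}=\Phi(s_{\nu_k})+6T\ge t_k+c$, so $s_{\nu_k+1}>t_k$. Note that
\begin{equation}\label{Phi}
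\Phi(t)\ge t+c\quad\text{for all }t,\qquad t_{k+1}-t_k\ge6T.
\end{equation}

Let $I_j=\{t:3^{j-1}|t-s_j|\le T\}$. For $\nu_{k-1}<j\le\nu_k$ we have
\[
I_j=[t_k-9T3^{-j},\,t_k-3T3^{-j}],
\]
so these intervals tile $[t_k-3T/N_{k-1},\,t_k-3T/N_k]$. The rest of the real line is covered by
\[
\Pi_0=(-\infty,t_1-3T]\quad\text{and}\quad\Pi_k=[t_k-3T/N_k,\,t_{k+1}-3T/N_k],\quad k\ge1.
\]
For $k\ge1$ and $t\in\Pi_k$ we have $\Phi(t)=t_{k+1}+N_k(t-t_k)$. Define $g(0)=0$ and
\[
g(Z(u,t))=
\begin{cases}
Z(N_ku,\Phi(t)),&t\in\Pi_k,\\
e^{\Phi(s_j)}\,G\bigl(Z(3^{j-1}u,3^{j-1}(t-s_j))\bigr),&t\in I_j.
\end{cases}
\]
The first expression is a multiple of $P_{N_k}$, and the second is a rescaling of $G\circ P_{3^{j-1}}$. At the left and right endpoints of $I_j$, the second expression equals $Z(3^{j-1}u,\Phi(t))$ and $Z(3^ju,\Phi(t))$ respectively. So the pieces fit together to give a quasiregular map $g$. It has infinite degree, and is therefore of transcendental type. For $d\ge3$ its dilatation is bounded in terms of $d$, and for $d=2$ it is $K$-quasiregular.

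{\it Step 2: The perturbation.} The radial map
\[
S(w)=w\min\{1,|w|/\eta\}^{K-1}
\]
is quasiconformal, with $K_I(S)=K$, and it is the identity for $|w|\ge\eta$. Put $w_k=(0,t_k)$. Define $f_0$ to be equal to $g$, except that
\begin{align}
f_0(x)&=e^cS(x),&&\text{for }|x|\le\eta,\label{bottom}\\
f_0(Z(w_k+w))&=Z(w_{k+1}+S(N_kw)),&&\text{for }|w|\le\eta/N_k,\ k\ge1.\label{neck}
\end{align}
Then $f_0$ is $g$ precomposed with a quasiconformal homeomorphism, so it is quasiregular and of transcendental type. Formula \eqref{bottom} remains true for $\log|x|\in\Pi_0$. Formula \eqref{neck} remains true for all $w=(u,t)$ with $|u|<1$ and $t_k+t\in\Pi_k$.

{\it Step 3: An invariant domain.} By \eqref{summable}, the numbers
\[
\eps_k=\eta\exp\Bigl(-\sum_{i=0}^\infty K^{-i}\log N_{k+i}\Bigr),\quad k\ge1,
\]
are positive. They satisfy $N_k\eps_k<\eta$ and
\begin{equation}\label{eps}
\eta\,(N_k\eps_k/\eta)^K=\eps_{k+1}.
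\end{equation}
Choose $\eps_0\in(0,\eta)$ so small that $|f_0(x)|\le|x|/2$ for $|x|<\eps_0$. Define
\[
V_0=B(0,\eps_0)\cup\{Z(u,t):|u|<\theta\eps_1/2,\ t<t_1-3T\}
\]
and, for $k\ge1$,
\begin{align*}
A_k&=\{x:t_k+T<\log|x|<t_{k+1}-T\},\\
V_k&=\{Z(w_k+w):w=(u,t),\text{ where }|w|<\eps_k\text{ or }|u|<\theta|t|<4\theta T\}.
\end{align*}
Thus $V_k$ is the image of the union of a small ball and a double cone. Let $\Omega$ be the union of all these sets. Each of them is open and connected and meets $\Gamma$, and $\Gamma\subset\Omega$, so $\Omega$ is a domain. It is disjoint from the open set
\[
\{Z(u,t):\tfrac12<|u|<1,\ |t-t_1|<T\}.
\]
We claim that $f_0(\Omega)\subset\Omega$.

If $x\in A_k$, then $\log|x|\in\Pi_k$ and $f_0(x)=g(x)$. Since $\Phi(t_k)=t_{k+1}$ and $\Phi$ has slope at least $1$, we obtain
\begin{equation}\label{rings}
\log|f_0(x)|=\Phi(\log|x|)\qfor x\in A_k,\quad\text{and}\quad f_0(A_k)\subset A_{k+1}.
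\end{equation}

Next let $x=Z(w_k+w)\in V_k$, where $k\ge1$ and $w=(u,t)$. If $|w|<\eps_k$, then $f_0(x)\in V_{k+1}$, by \eqref{neck} and \eqref{eps}. Otherwise $|u|<\theta|t|<4\theta T$, and there are three cases.
\begin{enumerate}[(i)]
\item Suppose that $t\ge-3T/N_k$. Then \eqref{neck} applies, and $S(N_kw)=(u',t')$ is a positive multiple of $w$ with $t'\ge-3T$. If $t'<4T$, then $f_0(x)\in V_{k+1}$. If $t'\ge4T$, then $f_0(x)\in A_{k+1}$ because, by \eqref{Phi},
\[
t_{k+1}+t'\le\Phi(t_k+4T)\le\Phi(t_{k+1}-2T)<t_{k+2}-T.
\]
\item Suppose that $t_k+t\in I_j$, where $\nu_{k-1}<j\le\nu_k$. Then $|3^{j-1}u|\le3T\theta$. So, by \eqref{Gbounds},
\[
\Phi(s_j)-b\le\log|f_0(x)|\le\Phi(s_j)+3T.
\]
The left-hand side is at least $s_j+c-b\ge t_k+4T$, and the right-hand side is at most $\Phi(s_{\nu_k})+3T=t_{k+1}-3T$. Hence $f_0(x)\in A_k$.
\item Suppose that $-4T<t<-3T/N_{k-1}$. Then $t_k+t\in\Pi_{k-1}$ and $\log|f_0(x)|=\Phi(t_k+t)$. This lies between $t_k-4T+c\ge t_k+2T$ and $t_{k+1}-3T$, so again $f_0(x)\in A_k$.
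\end{enumerate}

Finally, $f_0$ maps $B(0,\eps_0)$ into itself. By \eqref{bottom}, it maps any other point $Z(u,t)$ of $V_0$, where $|u|<\theta\eps_1/2$, to a point $Z(u,t')$ with $t'<t_1-3T+c\le t_2-3T$. If $t'<t_1-3T$, then this point is in $V_0$, and if $t'>t_1+T$, then it is in $A_1$. Otherwise it is in $V_1$: in the ball if $|t'-t_1|<\eps_1/2$, and in the cone if not. This proves the claim.

{\it Step 4: The dilatation.} Let $\Xi(x)=e^{t_k}\xi(e^{-t_k}x)$ if $|\log|x|-t_k|<\frac12$ for some $k$, and let $\Xi(x)=x$ otherwise. Put
\[
f=\Xi\circ f_0\circ\Xi^{-1}.
\]
For $d=2$ we have $f=f_0$, and this map is $K$-quasiregular since $Z$ is locally conformal.

For $d\ge3$, we have $f(x)=e^cS(x)$ for $|x|\le\eta$, since $t_1=2c$. By \eqref{xi} and \eqref{neck},
\[
f\bigl(e^{t_k}(e_d+w)\bigr)=e^{t_{k+1}}\bigl(e_d+S(N_kw)\bigr),\qfor|w|\le\eta/N_k.
\]
In these balls the inner dilatation of $f$ is $K$. Elsewhere $f=\Xi\circ g\circ\Xi^{-1}$, and the inner dilatation of this map is at most a constant $K_d$ that depends only on $d$. So $K_I(f)\le K$ whenever $K>K_d$.

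{\it Step 5: The dynamics.} The map $\Xi$ is the identity on each $A_k$, so \eqref{rings} holds for $f$ as well. Therefore, if $x\in A_k$ and $r=|x|$, then
\[
|f^n(x)|=m^n(r)=M^n(r)>e^{t_{k+n}},\qfor n\in\N.
\]
In particular, $A_k\subset A(f)$ for large $k$. Since $\Phi$ has slope at least $N_n$ on $[t_n,t_{n+1}]$, we have $t_{n+2}\ge N_n$. So part (a) holds if $R$ is the modulus of a point of $A_k$, for any sufficiently large $k$.

The domain $\Xi(\Omega)$ is mapped into itself by $f$, and its complement contains a ball. Hence it lies in a quasi-Fatou component $U$. This component contains all the rings $A_k$, and $J(f)\ne\emptyset$, so $U$ is unbounded and hollow. It also contains the attracting fixed point $0$, which is not in $A(f)$. Being connected, $U$ must meet $\partial A(f)$. This proves part (b).
\end{proof}

\section{Examples}\label{examples}

We finish by applying the theorems to particular rates of growth. The first example shows how fine the distinction in the plane is.

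\begin{example}
Let $K>1$. Every $K$-quasiregular map of the plane, of transcendental type, for which $\log\log M^n(R)\ge K^n/(n\log n)$ for large $n$ satisfies $J(f)=\partial A(f)$, by Theorem~\ref{plane}. By Theorem~\ref{sharp}, this is no longer true if $n\log n$ is replaced by $n(\log n)^2$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{order}]
Put $\ell_n=\log\log M^n(R)$, where $R$ is large.

(a) If $K<q<\mu(f)$, then $\ell_{n+1}\ge q\ell_n$, so Theorem~\ref{space} applies.

(b) Here $\ell_{n+1}\ge K\ell_n-C$ for some constant $C>0$, so $\ell_n\ge K^n(\ell_0-C/(K-1))$. Since $R$ is large, \eqref{series} holds and Theorem~\ref{plane} applies.

(c) Let $f$ be the map constructed in Section~\ref{construction} with $\lambda_n=p^n$. We show that $\mu(f)=p$. Put $\Delta_k=t_{k+1}-t_k$. The change in the slope of $\Phi$ at $s_j$ is $2\cdot3^{j-1}$, so
\[
\Delta_{k+1}=N_k\Delta_k+4T(\nu_{k+1}-\nu_k).
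\]
Since $\log N_k$ is asymptotic to a constant multiple of $p^k$, it follows that $\Delta_{k+1}\sim N_k\Delta_k$, and hence that
\begin{equation}\label{asymp}
\log t_{k+1}\sim\log\Delta_k\sim\frac{\log N_k}{p-1}\sim p\log t_k.
\end{equation}
Let $t_k+T\le t\le t_{k+1}+T$ and put $t^*=\min\{t,t_{k+1}-T\}$. By \eqref{rings},
\[
\log M(e^t)\ge\Phi(t^*)=t_{k+1}+N_k(t^*-t_k).
\]
For large $k$, the right-hand side is at least $t_{k+1}$ if $t\le3t_k$, and at least $N_kt/2$ if $t\ge3t_k$. In both cases it is at least $t^{p-o(1)}$, by \eqref{asymp}, so $\mu(f)\ge p$. On the other hand, $\log M(e^t)\le t_{k+2}$ when $t=t_{k+1}-T$, and so $\mu(f)\le p$.
\end{proof}

\end{document}
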